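\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{algorithm,algpseudocode}
\algtext*{EndFor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Deterministic Distributed Maximum Weight Independent Set Approximation in Sparse Graphs by Greedy Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gil [OPODIS 2023] proved that for every integer $k\geq 1$, a \emph{maximum weight independent set (MWIS)} in a graph of arboricity $\alpha$ can be approximated within $8^k\alpha$ in $O(k\alpha^{1/k}\log n)$ deterministic CONGEST rounds. For any constant $\tau>0$, this trade-off yields the following.
\begin{itemize}
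\item An $\alpha^{1+\tau}$-approximation in $O(\log\alpha\log n)$ rounds.
\item An $O(\alpha)$-approximation in $O(\alpha^{\tau}\log n)$ rounds, and a $\Delta(1+\epsilon)$-approximation in $O(\log(1/\epsilon))$ times as many rounds.
\end{itemize}
Faour and Kuhn [DISC 2025] obtained stronger bounds from the local rounding framework. We give a short proof of the trade-off from first principles. The algorithm has one rule: at times determined by its identifier, a node deletes itself if its weighted degree towards the currently inactive nodes reaches a slowly decreasing threshold. It computes no coloring, layering, or fractional solution, and after the first round each node broadcasts at most one bit in total.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large independent sets are hard to find and hard to approximate in general graphs \cite{Karp72,Hastad96}. Much of the work on distributed \emph{maximum weight independent set (MWIS)} therefore measures the approximation ratio by a sparsity parameter, such as the maximum degree $\Delta$ or the arboricity $\alpha$.

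In the CONGEST model, a $\Delta$-approximation by means of repeated maximal independent set computations is given in \cite{BCGS17}. Kawarabayashi et al.\ \cite{KKSS20} obtained faster $\Delta(1+\epsilon)$-approximations, as well as an $8(1+\epsilon)\alpha$-approximation. Faour et al.\ \cite{FGGKR23} developed a general \emph{local rounding} framework, one of whose applications is a deterministic $\Delta(1+\epsilon)$-approximation in polylogarithmic time.

\subsection{Our Objective and Motivation}\label{sec:motivation}

Our objective is a simple proof of the following result of Gil \cite[Lemma 1.4]{Gil23}, from which Theorems 1.5--1.8 of that paper are derived.

\begin{theorem}[Gil]\label{thm:gil}
For every integer $k\geq 1$, a deterministic CONGEST algorithm finds, in $O(k\alpha^{1/k}\log n)$ rounds, an independent set of weight at least $w(V)/(8^k\alpha)$. In particular, this set is an $(8^k\alpha)$-approximation for MWIS.
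\end{theorem}

We know of two earlier proofs. Gil's algorithm repeatedly combines the layering of Barenboim and Elkin \cite{BE10}, the arbdefective coloring of \cite{BEG22}, and a primal-dual procedure called $\mathtt{Sparse\_Set}$. Faour and Kuhn \cite[Theorem 1.2]{FK25} find an independent set of weight $(1-\epsilon)w(V)/(4\alpha)$ in $O(\log^2(\alpha/\epsilon)/\epsilon+\log(\alpha/\epsilon)\log^*n)$ rounds, which implies Theorem \ref{thm:gil}. Their derivation is brief because it invokes \cite{FGGKR23} as a black box. Inside that box, a fractional solution is rounded gradually, a weighted defective coloring is computed for each step, and the error on the monochromatic edges is absorbed by a changing potential function.

We show that none of these subroutines is needed. Our contribution is the proof; the bounds of \cite{FK25} remain better than ours.

\subsection{Our Contributions}\label{sec:contributions}

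\subparagraph*{Outline of Procedure $\mathtt{Prune}$.}
Give each edge a \emph{cost} equal to the weight of its lighter endpoint. We would like to delete a node whenever the cost of its remaining edges is at least $\theta$ times its weight. The obstacle is that two neighbors may delete themselves simultaneously on account of the same edge. In $\mathtt{Prune}$, each node is \emph{active} in a fixed set of rounds, and an active node \emph{counts only its edges to inactive nodes}. Thus, no edge is used twice. Since two neighbors are rarely active together, a node that survives all of its active rounds has small total cost.

\subparagraph*{Our bounds.}
Repeating $\mathtt{Prune}$ while $\theta$ decreases from $2\alpha$ to just below $1$ gives the following.

\begin{theorem}\label{thm:main}
For every $0<\eta\leq 1$, a deterministic CONGEST algorithm finds, in $O(\eta^{-3}\log(2\alpha)\log n)$ rounds, an independent set of weight at least $w(V)/(2(3\alpha)^{1+\eta})$.
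\end{theorem}

Theorem \ref{thm:gil} follows by a choice of $\eta$. Its complete proof occupies Sections \ref{sec:prune} and \ref{sec:basic} and uses no external result. Section \ref{sec:consequences} derives Gil's four consequences of it. For completeness, Section \ref{sec:remaining} gives short derivations of the other results listed in the introduction of \cite{Gil23}. These are not needed for Theorem \ref{thm:gil}, and they mostly keep Gil's algorithms.

\subparagraph*{Origins of the ingredients.}
Deleting nodes of large degree is a classical sequential method \cite{Griggs83,STY03}. The edge costs appear in \cite{CHW08}. Potentials of the form ``weight minus cost'', with a coefficient that changes in small steps, are used in \cite{FGGKR23}, and are applied to bounded arboricity in \cite{FK25}, the work closest to ours. The sets of active rounds form a standard design \cite{NW94}. Linial \cite{Linial92} and Kuhn \cite{Kuhn09} use such set systems for proper and defective coloring, where a node picks one element of its set as a color. Here, a node acts at every element. To our knowledge, the resulting deletion rule and its analysis are new.

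\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be an $n$-node graph with at least one edge. We write $N(v)$ for the set of neighbors of $v$, $N[v]=N(v)\cup\{v\}$, and $[T]=\{1,\dots,T\}$. The base of $\log$ is $2$.

\subparagraph*{The CONGEST model.}
Nodes communicate in synchronous rounds, by messages of $O(\log n)$ bits along the edges, and local computation is free. Nodes have distinct $b$-bit identifiers, for a known $b=O(\log n)$.

\subparagraph*{Maximum weight independent set.}
Each node has a non-negative integer weight $w(v)$ of $O(\log n)$ bits, and $w(X)=\sum_{v\in X}w(v)$. The largest weight of an independent set is denoted by $OPT(G)$. An independent set $I$ is a \emph{$q$-approximation} if $q\cdot w(I)\geq OPT(G)$.

\subparagraph*{Arboricity.}
The \emph{arboricity} $\alpha$ is the least number of forests that cover $E$; it satisfies $\alpha\leq\Delta$. As in \cite{Gil23}, the theorems assume that $\alpha$ is known to the nodes (see also Section \ref{sec:knowledge}).

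\subparagraph*{Costs and potential.}
The \emph{cost} of an edge is $c(u,v)=\min\{w(u),w(v)\}$. For $X\subseteq V$, let $c(X)$ be the total cost of the edges with both endpoints in $X$, and let $c(v,X)=\sum_{u\in N(v)\cap X}c(u,v)$. For a threshold $\theta>0$, define the \emph{potential}
\[
\Phi_\theta(X)=\theta\cdot w(X)-c(X)\,.
\]

\section{The $\mathtt{Prune}$ Procedure}\label{sec:prune}

Fix an integer $s\geq 2$, and let $\rho=1-1/s$ and $T=6s^2b$. This section proves the following lemma.

\begin{lemma}\label{lem:prune}
Given $X\subseteq V$ and $\theta>0$, Procedure $\mathtt{Prune}(X,\theta)$ runs for $T$ rounds and returns a set $Y\subseteq X$ such that: (1) $\Phi_\theta(Y)\geq\Phi_\theta(X)$; and (2) $\rho\cdot c(v,Y)<\theta\cdot w(v)$ for every $v\in Y$.
\end{lemma}

We first choose the rounds in which each node is active.

\begin{observation}\label{obs:schedule}
There are $2^b$ subsets of $[T]$, each of size $sb$, such that any two share fewer than $b$ elements.
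\end{observation}
\begin{proof}
A uniformly random subset of size $sb$ contains $b$ prescribed elements with probability at most $(sb/T)^b=(6s)^{-b}$. It therefore shares at least $b$ elements with a given set of size $sb$ with probability at most $\binom{sb}{b}(6s)^{-b}\leq(e/6)^b<2^{-b}$. By the union bound, any such family of fewer than $2^b$ sets can be extended.
\end{proof}

Every node computes the same family locally, say by always adding the lexicographically first admissible set. Let $S_v$ be the set indexed by the identifier of $v$.

\begin{algorithm}[ht]
\caption{Procedure $\mathtt{Prune}(X,\theta)$.}\label{alg:prune}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State $A=\{v\in X\mid t\in S_v\}$ \Comment{the active nodes}
\State $D=\{v\in A\mid c(v,X-A)\geq\theta\cdot w(v)\}$
\State $X=X-D$ \Comment{the nodes of $D$ notify their neighbors}
\EndFor
\State return $X$
\end{algorithmic}
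\end{algorithm}

\subparagraph*{Overview of Algorithm \ref{alg:prune}.}
Neighbors exchange identifiers and weights once, before the first call. A node that knows which of its neighbors are still in $X$ can then test locally whether it belongs to $D$. Hence, an iteration takes one round, and the only message is a one-bit notice of deletion.

\begin{proof}[Proof of Lemma \ref{lem:prune}]
Consider one iteration. Every edge between $D$ and $X-A$ disappears, and each has exactly one endpoint in $D$. So $c(X)$ drops by at least $\sum_{v\in D}c(v,X-A)\geq\theta\cdot w(D)$, while $\theta\cdot w(X)$ drops by exactly $\theta\cdot w(D)$. This gives Property (1).

Now let $v\in Y$ and $t\in S_v$. In round $t$, node $v$ was active and survived, and every $u\in Y$ with $t\notin S_u$ belonged to $X-A$. Therefore,
\[
\sum_{u\in N(v)\cap Y:\ t\notin S_u}c(u,v)<\theta\cdot w(v)\,.
\]
Sum this over the $sb$ rounds $t\in S_v$. Each $u\in N(v)\cap Y$ is counted $|S_v-S_u|\geq(s-1)b=\rho sb$ times, which gives Property (2).
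\end{proof}

\section{Approximation Algorithms for $\alpha$-Arboricity Graphs}\label{sec:arboricity}

\subsection{The Basic Algorithm}\label{sec:basic}

We prove Theorem \ref{thm:main} using Algorithm \ref{alg:main}. Set $s=4+\lceil 8/\eta\rceil\geq 12$ and $\theta_j=2\alpha\rho^j$. Let $J$ be the least index with $\theta_J\leq\rho$. Then $J=O(s\log(2\alpha))$ and $\theta_J>\rho^2>2/3$.

\begin{algorithm}[ht]
\caption{A $2(3\alpha)^{1+\eta}$-approximation for MWIS.}\label{alg:main}
\begin{algorithmic}[1]
\State $X_0=V$
\For{$j=0,\dots,J$}
\State $X_{j+1}=\mathtt{Prune}(X_j,\theta_j)$
\EndFor
\State return $I=X_{J+1}$
\end{algorithmic}
\end{algorithm}

The analysis rests on two observations: the potential starts high, and it decays only slightly faster than $\theta^2$.

\begin{observation}\label{obs:start}
$c(V)\leq\alpha\cdot w(V)$, and hence $\Phi_{\theta_0}(X_0)\geq\alpha\cdot w(V)$.
\end{observation}
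\begin{proof}
Root the trees of each of the $\alpha$ forests. An edge costs at most the weight of its child endpoint, and a node is the child endpoint of at most one edge per forest.
\end{proof}

\begin{observation}\label{obs:step}
If $Y=\mathtt{Prune}(X,\theta)$, then $\Phi_{\rho\theta}(Y)\geq\rho^{2+\eta}\,\Phi_\theta(X)$.
\end{observation}
\begin{proof}
Summing Property (2) over $v\in Y$ gives $2\rho\cdot c(Y)\leq\theta\cdot w(Y)$, so
\[
\Phi_\theta(Y)\geq\Big(1-\frac1{2\rho}\Big)\theta\cdot w(Y)\geq\frac{s-2}{2s}\,\theta\cdot w(Y)\geq 0\,.
\]
It follows that
\[
\Phi_{\rho\theta}(Y)=\Phi_\theta(Y)-\frac{\theta\cdot w(Y)}{s}\geq\frac{s-4}{s-2}\,\Phi_\theta(Y)\,.
\]
By $1+x\leq e^x$ and the choice of $s$, we have $\frac{s-4}{s-2}\geq e^{-2/(s-4)}\geq e^{-(2+\eta)/s}\geq\rho^{2+\eta}$. Property (1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $I$ contains an edge, and let $v$ be an endpoint of smaller (or equal) weight. Property (2) gives $w(v)\leq c(v,I)<(\theta_J/\rho)\,w(v)\leq w(v)$, a contradiction. Thus, $I$ is independent. By Property (1) and the two observations,
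\[
\theta_J\cdot w(I)=\Phi_{\theta_J}(I)\geq\Phi_{\theta_J}(X_J)\geq\Big(\frac{\theta_J}{2\alpha}\Big)^{2+\eta}\alpha\cdot w(V)\,.
\]
Hence, $w(I)\geq\frac12\big(\frac{\theta_J}{2\alpha}\big)^{1+\eta}w(V)\geq w(V)/(2(3\alpha)^{1+\eta})$. The number of rounds is $1+(J+1)T=O(\eta^{-3}\log(2\alpha)\cdot b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gil}]
Let $z=\log(3\alpha)/k$, and apply Theorem \ref{thm:main} with $\eta=\min\{1,1/(3z)\}$. Since $6\cdot 2^{1/3}<8$, we get $2(3\alpha)^{1+\eta}\leq 6\alpha\cdot 2^{k/3}\leq 8^k\alpha$. As for the runtime,
\[
\eta^{-3}\log(2\alpha)\leq k\cdot z(1+3z)^3=O(k\cdot 2^z)=O(k\alpha^{1/k})\,.\qedhere
\]
\end{proof}

\subsection{Consequences}\label{sec:consequences}

We recover Theorems 1.5--1.8 of \cite{Gil23}, by the same deductions as there. Part (4) uses the local-ratio amplification of \cite{KKSS20,FGGKR23}, whose proof we include.

\begin{corollary}\label{cor:four}
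For every constant $\tau>0$, there are deterministic CONGEST algorithms for MWIS with the following guarantees.
\begin{enumerate}
\item[(1)] Ratio $O(\alpha)$ in $O(\alpha^\tau\log n)$ rounds.
\item[(2)] Ratio $\alpha^{1+\tau}$ in $O(\log\alpha\log n)$ rounds, for $\alpha\geq 8^{1/\tau}$.\footnote{This condition is implicit in \cite{Gil23}, where the same value of $k$ is chosen and must be positive. Some condition is necessary, since $\alpha=1$ would call for an exact solution on paths.}
\item[(3)] Ratio $\Delta^{1-\tau^2}$ in $O(\log(2\alpha)\log n)$ rounds, if $\tau<1$, $\alpha\leq\Delta^{1-\tau}$, and $\Delta$ exceeds a constant depending on $\tau$.
\item[(4)] Ratio $\Delta(1+\epsilon)$ in $O(\alpha^\tau\log n\log(1/\epsilon))$ rounds, for $0<\epsilon\leq 1/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $k=\lceil 1/\tau\rceil$. For (2), take $k=\lfloor\frac\tau3\log\alpha\rfloor$, so that $8^k\leq\alpha^\tau$ and $\alpha^{1/k}\leq 2^{6/\tau}$. Part (3) follows from (2) if $\alpha\geq 8^{1/\tau}$, and from (1) otherwise.

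For (4), let $C=8^{\lceil1/\tau\rceil}$, $m=\lceil C\ln(1+1/\epsilon)\rceil$, and $w_1=w$. For $j=1,\dots,m$, run the algorithm of (1) with weights $w_j$. This gives an independent set $I_j$ with $\Delta\cdot w_j(I_j)\geq w_j(V)/C$, whose nodes have positive $w_j$-weight by Property (2). Then set $w_{j+1}(v)=\max\{0,\,w_j(v)-w_j(I_j\cap N[v])\}$. Finally, starting from $I=\emptyset$, for $j=m,\dots,1$ add to $I$ all nodes of $I_j$ with no neighbor in $I$.

Let $\Lambda_j=\sum_{i\leq j}w_i(I_i)$. A node $v\in I_j$ satisfies $w(v)=\sum_{i\leq j}w_i(I_i\cap N[v])$, and every node of $I_i$ lies in $N[v]$ for some $v\in I\cap I_j$ with $j\geq i$. Thus, $w(I)\geq\Lambda_m$. Next, let $I^*$ be a MWIS and $R_j=OPT(G)-\Delta\Lambda_j$. A closed neighborhood contains at most $\Delta$ nodes of $I^*$, so $w_j(V)\geq w_j(I^*)\geq R_{j-1}$. Therefore, $R_j\leq(1-1/C)R_{j-1}$. We conclude that $R_m\leq\frac{\epsilon}{1+\epsilon}OPT(G)$, that is, $\Delta(1+\epsilon)\Lambda_m\geq OPT(G)$.
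\end{proof}

\subsection{When the Arboricity Is Unknown}\label{sec:knowledge}

Suppose that the nodes know only some $\hat\alpha\geq\alpha$, for example $\hat\alpha=2^b$, and start from $\theta_0=2\hat\alpha$. The weight guarantee of Theorem \ref{thm:main} still holds with the true $\alpha$. Indeed, let $\theta_i$ be the last threshold that is at least $2\alpha$. A node deleted at a larger threshold also meets the deletion test for $\theta_i$, so the proof of Property (1) gives $\Phi_{\theta_i}(X_i)\geq\Phi_{\theta_i}(V)\geq\theta_i\cdot w(V)/2$. Continuing as before, $w(I)\geq\frac12(\theta_J/\theta_i)^{1+\eta}w(V)$, where $\theta_J/\theta_i>\rho^3/(2\alpha)>1/(3\alpha)$. In the runtime, $\log(2\hat\alpha)$ replaces $\log(2\alpha)$. Section 4.3 of \cite{Gil23} outlines a different modification with an $O(\log\alpha)$ overhead, which we do not reproduce.

\section{The Remaining Bounds}\label{sec:remaining}

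Call a proper coloring \emph{$\beta$-bounded} if for every node $v$, the set $L(v)$ of its neighbors of larger color has size at most $\beta$. The next lemma is Lemma 1.1 of \cite{Gil23}, with $f+1$ in place of $2f$. The procedure is a slight variant of $\mathtt{Sparse\_Set}$, and for $f=\beta$ it is the local-ratio method \cite{BBFNS01}. One double count replaces the primal-dual analysis.

\begin{lemma}\label{lem:sparse}
Given a $\beta$-bounded coloring with $K$ colors and an integer $1\leq f\leq\beta$, one can compute in $O(K)$ rounds a set $X$ such that $|X\cap L(v)|<\beta/f$ for all $v\in X$, $f\cdot w(X)\geq OPT(G)$, and $(f+1)\cdot w(X)\geq w(V)$.
\end{lemma}
\begin{proof}
Let $p=f/\beta$ and $B(v)=N(v)-L(v)$. In increasing order of color, let $\lambda(v)$ be $\max\{0,\,w(v)-p\lambda(B(v))\}$, rounded down to a multiple of $2^{-b}\leq 1/n$ so that it fits in a message. In decreasing order of color, add $v$ to $X$ if $\lambda(v)>0$ and $p|X\cap L(v)|<1$. This gives the first property and the runtime. For every $Z\subseteq V$,
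\[
\sum_{v\in Z}\big(\lambda(v)+p\lambda(B(v))\big)=\sum_{u\in V}\lambda(u)\big(|Z\cap\{u\}|+p|Z\cap L(u)|\big)\,.
\]
For $Z=X$, the left side is at most $w(X)$ and every positive $\lambda(u)$ has coefficient at least $1$ on the right. Hence, $w(X)\geq\lambda(V)$. For any $Z$, the left side exceeds $w(Z)-1$. The coefficients on the right are at most $f+1$, and at most $f$ if $Z$ is independent. As the weights are integers, the other two properties follow.
\end{proof}

The next corollary covers Theorems 1.2, 1.9, and 1.3 of \cite{Gil23}. It uses three standard deterministic CONGEST algorithms.
\begin{itemize}
\item For constant $\epsilon>0$, $O(\log n)$ rounds suffice to split $V$ into $O(\log n)$ layers so that each node has at most $\lfloor(2+\epsilon)\alpha\rfloor$ neighbors in its own and later layers \cite{BE10}.
\item A proper $(\Delta+1)$-coloring can be computed in $O(\Delta+\log^*n)$ rounds \cite{BEK14}.
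\item Given an orientation with out-degree at most $d$, a proper $O(d^2)$-coloring can be computed in $O(\log^*n)$ rounds \cite{Linial92,BE10}.
\end{itemize}

\begin{corollary}\label{cor:remaining}
There are deterministic CONGEST algorithms for MWIS with: (1) ratio $\lfloor(2+\epsilon)\alpha\rfloor$ in $O(\alpha\log n)$ rounds, for constant $\epsilon>0$; (2) ratio $d(d+1)\leq 2d^2$ in $O(d^2+\log^*n)$ rounds, in directed graphs of out-degree at most $d$; and (3) ratio $O(\alpha^2)$ in $O(\log n+\log^2\alpha)$ rounds.
\end{corollary}
\begin{proof}
For (1), let $\beta=\lfloor(2+\epsilon)\alpha\rfloor$ and color each layer with $\beta+1$ colors. The pairs (layer, color), ordered lexicographically, form a $\beta$-bounded coloring. Apply Lemma \ref{lem:sparse} with $f=\beta$.

For (2), compute an $O(d^2)$-coloring, and apply Lemma \ref{lem:sparse} with $f=\beta=d$ to the subgraph of edges that point to a larger color. This gives $X$ with $d\cdot w(X)\geq OPT(G)$. All edges inside $X$ point to a smaller color. A second application, on $X$ with the colors reversed, gives an independent set of weight at least $w(X)/(d+1)$.

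For (3), orient the edges by layer and then by identifier, and compute an $O(\alpha^2)$-coloring. The proof of Theorem \ref{thm:main} needs only that \emph{adjacent} nodes have distinct identifiers. We may therefore use the colors as identifiers, with $b=O(\log(2\alpha))$ and $\eta=1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBFNS01} A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, and B. Schieber. A unified approach to approximating resource allocation and scheduling. \emph{J. ACM}, 48(5), 2001.
\bibitem{BCGS17} R. Bar-Yehuda, K. Censor-Hillel, M. Ghaffari, and G. Schwartzman. Distributed approximation of maximum independent set and maximum matching. In \emph{PODC}, 2017.
\bibitem{BE10} L. Barenboim and M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing}, 22, 2010.
\bibitem{BEG22} L. Barenboim, M. Elkin, and U. Goldenberg. Locally-iterative distributed $(\Delta+1)$-coloring and applications. \emph{J. ACM}, 69(1), 2022.
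\bibitem{BEK14} L. Barenboim, M. Elkin, and F. Kuhn. Distributed $(\Delta+1)$-coloring in linear (in $\Delta$) time. \emph{SIAM J. Comput.}, 43(1), 2014.
\bibitem{CHW08} A. Czygrinow, M. Ha\'n\'ckowiak, and W. Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{DISC}, 2008.
\bibitem{FGGKR23} S. Faour, M. Ghaffari, C. Grunau, F. Kuhn, and V. Rozho\v{n}. Local distributed rounding: Generalized to MIS, matching, set cover, and beyond. In \emph{SODA}, 2023. arXiv:2209.11651.
\bibitem{FK25} S. Faour and F. Kuhn. Faster CONGEST approximation algorithms for maximum weight independent set in sparse graphs. arXiv:2506.10845. Brief announcement in \emph{DISC}, 2025.
\bibitem{Gil23} Y. Gil. Improved deterministic distributed maximum weight independent set approximation in sparse graphs. In \emph{OPODIS}, 2023. Statement numbers refer to arXiv:2402.09011.
\bibitem{Griggs83} J. R. Griggs. Lower bounds on the independence number in terms of the degrees. \emph{J. Combin. Theory Ser. B}, 34(1), 1983.
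\bibitem{Hastad96} J. H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. In \emph{FOCS}, 1996.
\bibitem{Karp72} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{KKSS20} K. Kawarabayashi, S. Khoury, A. Schild, and G. Schwartzman. Improved distributed approximations for maximum independent set. In \emph{DISC}, 2020.
\bibitem{Kuhn09} F. Kuhn. Weak graph colorings: Distributed algorithms and applications. In \emph{SPAA}, 2009.
\bibitem{Linial92} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 21(1), 1992.
\bibitem{NW94} N. Nisan and A. Wigderson. Hardness vs randomness. \emph{J. Comput. Syst. Sci.}, 49(2), 1994.
\bibitem{STY03} S. Sakai, M. Togasaki, and K. Yamazaki. A note on greedy algorithms for the maximum weighted independent set problem. \emph{Discrete Appl. Math.}, 126, 2003.
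\end{thebibliography}
\end{document}
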